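\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,bm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\allowdisplaybreaks

\title[Three polygonal numbers of almost prime length]{Sums of three polygonal numbers whose lengths have at most eleven prime factors}
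\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $m$ be odd with $m-4$ prime to $15$. We prove that every sufficiently large integer is a sum of three $m$-gonal numbers whose lengths are positive and have at most $11$ prime factors each. This was known for generalized $m$-gonal numbers, with $6361$ prime factors, on a set of density one. The result extends to all $m\geq3$ once local and spinor obstructions are taken into account. For three squares it lowers the known bound from $27$ to $11$. The main ingredient is a level of distribution $h^{1/14-\eps}$ for the coordinates of the lattice points on the sphere of radius $\sqrt h$.
\end{abstract}
\maketitle

\section{Introduction}
Fix an integer $m\geq3$. The \emph{$m$-gonal number of length $x\geq1$} is
\[
p_m(x):=\frac{(m-2)x^2-(m-4)x}{2},
\]
and the values at arbitrary $x\in\Z$ are the \emph{generalized} $m$-gonal numbers. We study
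\begin{equation}\label{eq:main}
p_m(x_1)+p_m(x_2)+p_m(x_3)=n
\end{equation}
under the condition that each $\Omega(x_i)$ is small, where $\Omega$ counts prime factors with multiplicity. Banerjee, Kane and Kim \cite[Theorem 1.1]{BKK} treated odd $m$ with $\gcd(m-4,15)=1$. For a set of $n$ of density one, they solved \eqref{eq:main} in integers with at most $6361$ prime factors each. For the remaining $n$ their bound allows a power of $2$ which grows with $n$. Our aim is a small bound that holds for all large $n$ and for every $m$.

Put
\[
M:=\frac{2(m-2)}{\gcd(m,4)},\qquad \nu:=\frac{4-m}{\gcd(m,4)},\qquad h:=\frac{8(m-2)n+3(m-4)^2}{\gcd(m,4)^2}.
\]
Then $M$ and $\nu$ are coprime, and the substitution $v_i=Mx_i+\nu$ turns \eqref{eq:main} into
\[
v_1^2+v_2^2+v_3^2=h.
\]
There are two known obstructions to solvability. First, $h$ may have the form $4^a(8b+7)$. This requires $4\mid m$, since $h\equiv3\pmod 8$ otherwise. Second, if $m\equiv2\pmod{12}$, then Haensch and Kane \cite{HK} showed that infinitely many $n$ for which $h$ is three times a square are not represented. We call $n$ \emph{admissible} if $h$ is not of the form $4^a(8b+7)$ and, in case $m\equiv2\pmod{12}$, is not three times a square.

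Congruences can also force small primes to divide the $x_i$. For admissible $n$, let $e_p$ be the least $e\geq0$ such that \eqref{eq:main} has a solution in $\Z_p^3$ with $\ord_p(x_i)\leq e$ for all $i$, and put $\kappa:=\sum_pe_p$. By Lemma \ref{lem:ep}, we have $\kappa\leq4$ if $4\nmid h$, and $\kappa\leq2$ if $m$ is odd. Under the hypotheses of \cite{BKK}, every $n$ is admissible and $\kappa=0$.

\begin{theorem}\label{thm:main}
Fix $m\geq3$ and $C\geq0$. Let $n$ be admissible and sufficiently large, with $\ord_2(h)\leq C$.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item Equation \eqref{eq:main} has a solution in positive integers with $\Omega(x_i)\leq11+\kappa$ for $i=1,2,3$.
\item Equation \eqref{eq:main} has a solution in positive integers with $\Omega(x_1x_2x_3)\leq29+3\kappa$.
\end{enumerate}
In particular, if $m$ is odd and $\gcd(m-4,15)=1$, then every sufficiently large integer is a sum of three $m$-gonal numbers whose lengths have at most $11$ prime factors.
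\end{theorem}

For $m=4$ we have $h=n$, and $\kappa=0$ under the classical congruence conditions.

\begin{corollary}\label{cor:squares}
Every sufficiently large $n\equiv3\pmod{24}$ with $5\nmid n$ can be written as $x_1^2+x_2^2+x_3^2$ with each $\Omega(x_i)\leq11$. It can also be written in this form with $\Omega(x_1x_2x_3)\leq29$.
\end{corollary}

\begin{remark}
The proof gives $\gg n^{1/2-\eps}$ solutions. It is ineffective because it uses Siegel's theorem. One expects $11$ to be replaceable by $1$ in Corollary \ref{cor:squares}, and the computations in \cite{BKK} point the same way for $m=3$. We do not prove such a statement.
\end{remark}

The first result of the type of Corollary \ref{cor:squares} is due to Blomer and Br\"udern \cite{BB}, with $521$ in place of $11$. After several improvements, Waibel \cite{Wa} obtained the level of distribution $n^{3/116}$. From this, She, Sun and Zhou \cite{SSZ} recently deduced the bounds $27$ for each variable and $67$ for the product.

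Our proof differs from these works and from \cite{BKK} in three places. First, we do not insert a bound for individual Fourier coefficients. We follow Iwaniec \cite{Iw} (see also Duke \cite{Du}) in expressing the problem through Sali\'e sums and averaging over an auxiliary prime in the level, but we extract cancellation from this prime and the sieve modulus together. The resulting sums of Kloosterman fractions are of the type studied by Deshouillers and Iwaniec \cite{DI}. We estimate them on $\SL_2(\R)$, in the spirit of Grimmelt and Merikoski \cite{GM}. This gives the level $h^{1/14}$. Second, unary theta functions, which cause the exceptional set in \cite{BKK}, are cancelled exactly by a symmetric choice of local conditions at one prime. Third, we use Richert's weights \cite{Ri}, but bound the largest of the three weights through a variance estimate instead of by their sum.

Section \ref{sec:prelim} fixes notation and recalls facts about theta series. Local densities are treated in Section \ref{sec:local} and unary theta functions in Section \ref{sec:unary}. Section \ref{sec:cusp} contains the estimate for cusp forms, from which we deduce the level of distribution in Section \ref{sec:level}. Theorem \ref{thm:main} is proved in Section \ref{sec:sieve}.

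\section{Preliminaries}\label{sec:prelim}

\subsection{Setup and notation}
We assume the hypotheses of Theorem \ref{thm:main} throughout, and write
\[
h=tu^2\quad(t\text{ squarefree}),\qquad \hh:=h(h-\nu^2).
\]
The vectors $v$ and $x$ are always related by $v_i=Mx_i+\nu$, and $|v|^2:=v_1^2+v_2^2+v_3^2$ over any ring. We write $e(z):=e^{2\pi iz}$, and $a\sim A$ means $A<a\leq2A$. A bar over an integer denotes its inverse modulo the denominator. Implied constants may depend on $m$, $C$, $\eps$ and fixed auxiliary data, and $\eps>0$ may change from line to line. We freely use the divisor bound, the inequality $\sum_{1\leq a\leq A}(a,b)\leq\tau(b)A$, and the fact that only $O(h^\eps)$ integers up to $h^{O(1)}$ divide a power of a given $b\leq h^{O(1)}$. For standard bounds on exponential sums see \cite[Chapters 11 and 12]{IK}. The divisor bound for sums of two squares gives
\begin{equation}\label{eq:trivial}
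\#\{v\in\Z^3:|v|^2=h,\ v_i\equiv b\ (\mathrm{mod}\ q)\}\ll h^\eps(1+h^{1/2}/q).
\end{equation}

Let $\mathcal E$ be the set of $v\in\Z^3$ with $|v|^2=h$ that are divisible by no odd prime. By the theorems of Gauss and Siegel, $|\mathcal E|=h^{1/2+o(1)}$. Let $\mathcal S_p$ be the set of $v\in\Z_p^3$ with $|v|^2=h$, where we require $p\nmid v$ if $p$ is odd. By Witt's theorem, $\SO_3(\Z_p)$ acts transitively on $\mathcal S_p$. For $p=2$ this uses $\SO_3(\Z_2)=\SO_3(\Q_2)$, which holds because $\Z_2^3$ consists of all vectors of integral norm. Let $\m_p$ be the invariant probability measure on $\mathcal S_p$. Modulo any power of $p$, it is uniform on the classes that meet $\mathcal S_p$.

The group $\mathcal G:=\prod_p\SO_3(\Z_p)$ acts on periodic functions $f$ on $\Z^3$. Let $f^\sharp$ be the average of $f$ over $\mathcal G$, and let $\m(f)$ be the integral of $f$ against $\prod_p\m_p$. Then
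\begin{equation}\label{eq:sharp}
f^\sharp(v)=\m(f)\qquad(v\in\mathcal E).
\end{equation}

\subsection{Modular forms}
Let $k=\frac32+l$ with $l\geq0$ a fixed integer, and put $\Gamma_q:=\Gamma_0(4q^2)\cap\Gamma_1(4q)$. This group has index $O(q^3)$. Let $S_k(\Gamma_q)$ be the space of cusp forms $g=\sum a_g(n)e(nz)$ with automorphy factor $\leg cd(cz+d)^k$, equipped with the norm
\[
\|g\|^2:=\int_{\Gamma_q\backslash\mathbb H}|g(z)|^2y^k\frac{dx\,dy}{y^2}.
\]
It is an orthogonal sum of spaces $S_k(4q^2,\chi)$. Let $S_k^\perp$ denote the orthogonal complement of the unary theta functions; this is the whole space if $l\geq1$. A unary theta function on $\Gamma_q$ can have a nonzero $h$-th coefficient only if $t\mid q$. We need the Shimura correspondence in the following form.

\begin{lemma}[\cite{Sh,Ci}]\label{lem:shimura}
For squarefree $t'\geq1$, put $\chi_{t'}:=\chi\cdot\leg{(-1)^{l+1}t'}{\cdot}$. The map
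\[
g\longmapsto\sum_{b\geq1}\sum_{c\mid b}\chi_{t'}(c)c^la_g(t'b^2/c^2)e(bz)
\]
takes $S_k^\perp(4q^2,\chi)$ into $S_{2k-1}(2q^2,\chi^2)$, and carries $T(p^2)$ to $T(p)$ for every prime $p$.
\end{lemma}

\subsection{Theta series}
Let $f$ have period $q$ and let $H$ be a homogeneous harmonic polynomial of degree $l$. By \cite[Proposition 2.1]{Sh},
\[
\Theta_{f,H}(z):=\sum_{v\in\Z^3}f(v)H(v)e(|v|^2z)
\]
is modular of weight $k$ on $\Gamma_q$. Let $\rho$ be the Weil representation of the finite quadratic module $((\Z/2q\Z)^3,|v|^2/4q)$; see \cite{St}. For $\gamma=\mat abcd\in\SL_2(\Z)$ we have
\begin{equation}\label{eq:weil}
|cz+d|^{-k}\,|\Theta_{f,H}(\gamma z/4q)|=|\Theta_{\rho(\gamma)f,H}(z/4q)|.
\end{equation}
The operator $\rho(\gamma)$ is unitary and commutes with $\mathcal G$. Up to a scalar, it depends only on $\gamma$ modulo $4q$ and is a tensor product of local factors $\rho_p(\gamma)$. For odd $p\parallel q$, the value $(\rho_p(\gamma)f)(v)$ equals
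\begin{equation}\label{eq:weilp}
f(\alpha v)\quad\text{if }p\mid c,\qquad\qquad p^{-3/2}\sum_{\xi\in\F_p^3}f(\xi)e\Big(\frac{\alpha'|\xi|^2+\alpha\,\xi\cdot v}{p}\Big)\quad\text{if }p\nmid c,
\end{equation}
up to a unimodular factor that depends only on $\gamma$ and $|v|^2$. Here $\alpha\in\F_p^\times$ is a diagonal entry of $\gamma$ in the first case and a fixed multiple of $\bar c$ in the second, and $\alpha'$ depends only on $\gamma$.

Put $g_{f,H}:=\Theta_{f,H}$ if $l\geq1$, and $g_{f,1}:=\Theta_{f-f^\sharp,1}$. These are cusp forms. For $l=0$ this follows from \eqref{eq:weil}, because $f\mapsto(\rho(\gamma)f)(0)$ is $\mathcal G$-invariant.

\section{The local densities}\label{sec:local}
For $p\nmid30M$, let $\beta_1(p)$ and $\beta(p)$ be the $\m_p$-measures of the conditions $p\mid x_1$ and $p\mid x_1x_2x_3$.

\begin{lemma}\label{lem:beta}
For $p\nmid30M$ we have $\beta(p)\leq3\beta_1(p)\leq3(2p-1)/(p^2-p)\leq13/14$. If also $p\nmid\hh$, then $\beta_1(p)=1/p+O(p^{-2})$ and $\beta(p)=3/p+O(p^{-2})$.
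\end{lemma}
\begin{proof}
The congruence $|v|^2\equiv h\pmod p$ has $p^2\pm p$ or $p^2-1$ nonzero solutions, and all of them lift to $\mathcal S_p$. At most $2p-1$ have $v_1\equiv\nu$, and the number is $p\pm1$ if $p\nmid\hh$. At most two have $v_1\equiv v_2\equiv\nu$.
\end{proof}

\begin{lemma}\label{lem:ep}
The minimum defining $e_p$ is attained with $v\in\mathcal S_p$. For odd $p$ we have $e_p=0$, unless $p\in\{3,5\}$ and $p\mid m-4$, in which case $e_p\leq1$. Moreover $e_2\leq2+\frac12\ord_2(h)$, and $e_2=0$ if $m$ is odd.
\end{lemma}
\begin{proof}
If $p\mid M$ is odd, then $p_m$ is an isometry of $\Z_p$ fixing $0$. Since $n$ is a sum of three units, $e_p=0$. Here $p\nmid v$ because $p\nmid\nu$. For $p\nmid30M$ use Lemma \ref{lem:beta}.

Let $p\in\{3,5\}$ with $p\nmid M$, and take $v\in\mathcal S_p$, say with $v_3$ a unit. If $p\nmid\nu$, then changes of sign give $v_i\not\equiv\nu\pmod p$ for all $i$. If $p\mid\nu$, we move $v_1,v_2$ by multiples of $p$ so that neither is $\nu$ modulo $p^2$, and solve for $v_3$ by Hensel's lemma. This gives $e_p\leq1$, and if $e_p=0$ then a minimizer lies in $\mathcal S_p$ automatically.

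Now let $p=2$. For odd $m$ all $v_i$ are odd, and changes of sign give $v_i\equiv\nu+2\pmod4$, so $e_2=0$. For $m\equiv2\pmod4$ the map $p_m$ is an isometry of $\Z_2$, so $e_2\leq1$. If $4\mid m$, then $M$ is odd and $v=2^av'$, where $a=\lfloor\ord_2(h)/2\rfloor$ and, say, $v_3'$ is odd. If $2^a\nmid\nu$, then $\ord_2(x_i)=\ord_2(\nu)<a$ for every solution. If $\nu=2^a\nu'$, then $\ord_2(x_i)=a+\ord_2(v_i'-\nu')$. In this case we move $v_1',v_2'$ by multiples of $4$ so that neither is $\nu'$ modulo $8$, solve for $v_3'$, and choose its sign so that $v_3'\not\equiv\nu'\pmod4$. Thus $a\leq e_2\leq a+2$.
\end{proof}

\section{The contribution of unary theta functions}\label{sec:unary}
Let $\theta$ denote the spinor norm. Using Hilbert symbols, define a character of the adelic group $\SO_3(\mathbb A)$ by
\[
\epsilon_h(\sigma):=\prod_p(\theta(\sigma_p),-h)_p.
\]
The image of $\SO_3(\Z_p)$ under $\theta$ is $\Z_p^\times(\Q_p^\times)^2$ for odd $p$ and $\Q_2^\times$ for $p=2$ (see \cite{OM}). Also $-h$ is not a square in $\Q_2$. Hence $\epsilon_h$ is nontrivial on $\SO_3(\Z_\ell)$ for every prime $\ell\mid2t$.

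We call a function $f$ of period $q$ \emph{balanced} if $f=f'+f'\circ\sigma$, where $f'$ has period $q$ and $\sigma\in\SO_3(\Z_\ell)$ for some $\ell\mid q$, with $\epsilon_h(\sigma)=-1$.

\begin{proposition}\label{prop:unary}
Let $f$ have period $q$. If $t\nmid q$ or if $f$ is balanced, then $g_{f,1}$ and its projection to $S_{3/2}^\perp$ have the same $h$-th coefficient.
\end{proposition}
\begin{proof}
The first case is clear. For the second, let $L$ be a coset of $q\Z^3$ in $\Z^3$. Write $\Theta_{\mathrm{gen}^+(L)}$ and $\Theta_{\mathrm{spn}^+(L)}$ for the usual weighted averages of theta series over its proper genus and proper spinor genus. The main theorem of Kane and Kim \cite{KK} states that $\Theta_{\mathrm{spn}^+(L)}-\Theta_{\mathrm{gen}^+(L)}$ is a linear combination of unary theta functions, and that $\Theta_L-\Theta_{\mathrm{spn}^+(L)}$ is a cusp form orthogonal to unary theta functions. Let $U(L)$ be the $h$-th coefficient of the first difference. We claim that
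\begin{equation}\label{eq:halfgenus}
U(\sigma L)=\epsilon_h(\sigma)U(L)\qquad(\sigma\in\mathcal G).
\end{equation}

The argument is classical (see \cite{Kn}). The number of vectors of norm $h$ in $\sigma L$ is a function of $\sigma\in\SO_3(\Q)\backslash\SO_3(\mathbb A)$. Averaging over the spinor genus projects this function to the span of the characters $\psi\circ\theta$, where $\psi$ is an idele class character with $\psi^2=1$. Averaging over the genus projects it to the constants. The rational vectors of norm $h$ form one $\SO_3(\Q)$-orbit, whose stabilizer is a torus $T$. By unfolding, the coefficient of $\psi\circ\theta$ vanishes unless $\psi$ is trivial on $\theta(T(\mathbb A))$, which is the group of norms from $\Q(\sqrt{-h})$. So only the characters $1$ and $\epsilon_h$ occur, which proves \eqref{eq:halfgenus}.

Extend $U$ linearly to functions of period $q$. The genus terms cancel in $g_{f,1}$, so the $h$-th coefficient of its unary part is $U(f)-U(f^\sharp)$. By \eqref{eq:halfgenus}, we always have $U(f^\sharp)=0$, and $U(f)=0$ if $f$ is balanced.
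\end{proof}

We now choose the local conditions at the primes that will not be sieved.

\begin{lemma}\label{lem:f0}
Fix $\eta>0$. There are an integer $W_0\leq h^{5\eta}$ divisible by $30M$ and a function $f_0:(\Z/W_0\Z)^3\to[0,1]$ with $\m(f_0)\gg1$, such that the following hold.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item If $f_0(v)\neq0$, then each $x_i$ is an integer, and $\sum_{p\mid W_0}\ord_p(x_i)$ is at most $\kappa$ if $t>h^{1/4}$ and at most $\kappa+3$ otherwise.
\item If $t\leq h^{1/4}$, then either $f_0$ is balanced, or $t$ has a prime factor greater than $h^\eta$ which does not divide $W_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G_p(e)$ be the set of $v\in\Z_p^3$ with $0\leq\ord_p(x_i)\leq e$ for all $i$. If $t>h^{1/4}$, or if $t$ has a prime factor greater than $h^\eta$, take $f_0:=\prod_{p\mid30M}\bm1_{G_p(e_p)}$. Its period is bounded, so $\m(f_0)\gg1$ by Lemma \ref{lem:ep}.

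In the remaining case we will find a prime $\ell\mid2t$ and $\sigma\in\SO_3(\Z_\ell)$ with $\epsilon_h(\sigma)=-1$ such that
\[
\m_\ell(G')\gg1,\qquad\text{where }G:=G_\ell(e_\ell+3),\quad G':=G\cap\sigma^{-1}G.
\]
We then take $\frac12(\bm1_{G'}+\bm1_{\sigma G'})$ as the factor of $f_0$ at $\ell$. It is supported on $G$, and $f_0$ is balanced with period $O(\ell^4)$.

Suppose that $t$ has an odd prime factor $\ell\nmid M$. Every $v\in\mathcal S_\ell$ has at least two unit coordinates. By Hensel's lemma, each $v_i$ is therefore uniformly distributed within its class modulo $\ell$. Thus $\m_\ell(G)\geq1-3\ell^{-3}\geq8/9$, and any $\sigma$ with $\epsilon_h(\sigma)=-1$ will do.

If there is no such factor, then $t\mid6$, because $h\equiv3\nu^2\pmod M$. Also $m\not\equiv2\pmod4$, since otherwise $t=3$ and $m\equiv2\pmod{12}$, contrary to admissibility. So $x_i\in\Z_2$ on all of $\mathcal S_2$. Take $\ell=2$. It suffices to show that every $v\in\mathcal S_2$ can be moved into $G$ by a rotation of trivial spinor norm. Indeed, $G'$ then meets $\mathcal S_2$ for a suitable $\sigma$, and it has bounded period.

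Write $v=2^av'$ with, say, $v_3'$ odd. As in Lemma \ref{lem:ep}, we may assume that $\nu=2^a\nu'$, and it is enough to arrange $v_i'\not\equiv\nu'\pmod{16}$ for all $i$. Applying $\operatorname{diag}(1,-1,-1)$ if necessary gives $v_3'\not\equiv\nu'\pmod4$. The plane rotation $\frac1{17}\mat{-15}{-8}{8}{-15}$ has spinor norm $17\in(\Q_2^\times)^2$ and is congruent to $\mat1881$ modulo $16$. Applied to the coordinates $i$ and $3$, it changes $v_i'$ by $8$ modulo $16$ and fixes $v_3'$ modulo $8$. We apply it for $i=1,2$ as needed.
\end{proof}

\section{The error from cusp forms}\label{sec:cusp}
In this section $n$ denotes a generic integer, and $1\leq W\leq h$. The letter $d$ runs over squarefree integers coprime to $2W\hh$. Put $P:=h^{1/14}$.

\begin{proposition}\label{prop:cusp}
For each $d\leq D$, let $g_d\in S_k(\Gamma_{Wd})$ satisfy $\|g_d\|^2\leq d$.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
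\item If $t>h^{1/4}$ and $D\leq P/2$, then $h^{-l/2}\sum_{d\leq D}|a_{g_d}(h)|\ll h^{1/2+\eps}(D/P)^{1/4}$.
\item If all $g_d\in S_k^\perp$ and $D\leq h$, then $h^{-l/2}\sum_{d\leq D}|a_{g_d}(h)|\ll W^3h^{1/4+\eps}(D^{3/2}+t^{1/2})$.
\end{enumerate}
\end{proposition}

Before proving this, we show that our theta series essentially satisfy the hypothesis on the norm.

\subsection{Norms of theta series}
As in \cite{Bl,Wa}, we use the expansions at all cusps. It is important to include the condition $|v|^2\equiv h\pmod d$ in the theta series.

\begin{lemma}\label{lem:norm}
Let $f=f_W\prod_{p\mid d}f_p$, where $f_W$ has period $W$ and $|f_W|\leq1$. Suppose that $f_p$ is the indicator function of the congruences $|v|^2\equiv h$ and $v_i\equiv\nu$ $(i\in I_p)$ modulo $p$, for a nonempty set $I_p\subseteq\{1,2,3\}$. Then $\|g_{f,H}\|^2\ll W^7d^{1+\eps}$.
\end{lemma}
\begin{proof}
Let $q=Wd$ and $a_\gamma(n):=\sum_{|v|^2=n}(\rho(\gamma)f)(v)H(v)$, with $f-f^\sharp$ in place of $f$ if $l=0$. Let $\E$ denote the average over $\gamma\in\SL_2(\Z/4q\Z)$. The mean value of $y^k|g_{f,H}|^2$ is unchanged by the substitution $z\mapsto z/4q$. After this substitution we apply \eqref{eq:weil} and cover the fundamental domain of $\SL_2(\Z)$ by a strip $y\geq1/2$. The average over $\gamma$ has period $1$ in $x$, so we may average it over $0\leq x\leq4q$. Parseval's identity gives
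\begin{equation}\label{eq:norm}
\|g_{f,H}\|^2\ll q^{3-k}\sum_{n\geq1}\E|a_\gamma(n)|^2\int_{1/2}^\infty e^{-\pi ny/q}y^{k-2}dy\ll q^2\sum_{n\geq1}n^{-l-\frac12}e^{-n/q}\,\E|a_\gamma(n)|^2.
\end{equation}
From here on we treat $f$ and $f^\sharp=f_W^\sharp\prod f_p^\sharp$ separately. Note that $f_p^\sharp$ is a constant of size $O(1/p)$ times the indicator function of $|v|^2\equiv h\pmod p$.

Factor $d=d_1d_2d_3$ so that $i\in I_p$ whenever $p\mid d_i$. Put $G_1:=(d_1,v_2,v_3)$, define $G_2,G_3$ likewise, and let $G:=G_1G_2G_3$. By Cauchy's inequality we may restrict $v$ to a fixed value of $(G_1,G_2,G_3)$, at the cost of a factor $d^\eps$. By unitarity, the factor of $\rho(\gamma)f$ at $2W$ is $O(W^{3/2})$. Hence
\[
\E|a_\gamma(n)|^2\ll W^3n^l\sum_{|v|^2=|w|^2=n}\prod_{p\mid d}|K_p(v,w)|,
\]
where, by \eqref{eq:weilp} and Parseval's identity on $\F_p$,
\[
(p^2-1)K_p(v,w)=\sum_{\alpha\in\F_p^\times}f_p(\alpha v)f_p(\alpha w)+\frac1p\sum_{x\in\F_p}N_v^0(x)N_w^0(x).
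\]
Here $N_v(x):=\sum_{\xi\cdot v=x}f_p(\xi)$, and $N_v^0$ is $N_v$ minus its mean. We claim that, for $p\mid d_i$,
\begin{equation}\label{eq:Kp}
K_p\ll p^{-1}\quad\text{if }p\mid G_i,\qquad\qquad K_p\ll p^{-5/2}(p,v_i^2-w_i^2)^{1/2}\quad\text{if }p\nmid G_i.
\end{equation}

Say $i=1$. The first bound holds because $\sum_xN_v(x)\ll p$. Let $p\nmid G_1$. The sum over $\alpha$ has at most two nonzero terms. It vanishes for $f_p$ unless $v_1\equiv w_1$, and it is $O(p^{-2})$ for $f_p^\sharp$. The sum over $x$ is $O(1)$ if $|I_p|\geq2$, because $f_p$ is then supported on at most two points. It is also $O(1)$ for $f_p^\sharp$, since all but two of the sections $\xi\cdot v=x$ of the sphere have $p+O(1)$ points and each has at most $2p$. If $I_p=\{1\}$, then
\[
N_v(x)=1+\leg{(h-\nu^2)(v_2^2+v_3^2)-(x-\nu v_1)^2}{p}
\]
when $p\nmid v_2^2+v_3^2$. When $p\mid v_2^2+v_3^2$, we have $N_v(x)=1$ except for a single zero. So the sum over $x$ is $O(p)$. If $v_1^2\not\equiv w_1^2$, the quadratics belonging to $v$ and $w$ have different discriminants, and Weil's bound gives $O(\sqrt p)$. This proves \eqref{eq:Kp}.

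Put $b_i:=v_i^2-w_i^2$, so that $b_1+b_2+b_3=0$ and hence $G^2\mid b_i$ for each $i$. By \eqref{eq:Kp},
\[
\prod_{p\mid d}|K_p|\ll d^{-5/2+\eps}\,\Pi,\qquad \Pi:=G^{3/2}\prod_i(d_i/G_i,b_i)^{1/2}.
\]
We sum $\Pi$ over $1\leq n\leq N$. A triple of nonzero $b_i$ comes from $O(N^\eps)$ pairs $(v,w)$. Applying Cauchy's inequality in $b_1$ for fixed $b_3$, we find that these pairs contribute $\ll(dN)^\eps G^{3/2}(N/G^2)^2$. If some $b_i$ is zero, then $v$ determines $w$ up to $O(N^\eps)$ choices, and $\Pi\leq d^{1/2}G$. There are $O(N^{3/2}/G)$ vectors $v$ with at least two nonzero coordinates, and $O(N^{1/2})$ others. Altogether
\[
\sum_{1\leq n\leq N}\E|a_\gamma(n)|^2\ll W^3N^{l+\eps}d^{-5/2+\eps}\big(N^2+N^{3/2}d^{1/2}+N^{1/2}d^{3/2}\big).
\]
Thus \eqref{eq:norm} is $\ll W^3q^{7/2+\eps}d^{-5/2}$, as required.
\end{proof}

\subsection{Poincar\'e series}
For $4q^2\mid c$, put
\[
K_q(n;c):=\sum_{\substack{x\bmod c,\ (x,c)=1\\x\equiv1\,(4q)}}\leg cx e\Big(\frac{n(x+\bar x)}c\Big).
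\]

\begin{lemma}\label{lem:poincare}
There is a smooth function $I$, depending only on $k$, with $I(\xi)=0$ for $\xi\leq1$ and $I(\xi),I'(\xi)\ll\xi^{1/2}$, such that the following holds. If $g\in S_k(\Gamma_q)$ and $p$ is either $1$ or a prime not dividing $2q$, then
\[
|a_g(n)|^2\ll p\,n^{k-2}\|g\|^2\Big(n+\operatorname{Re}\sum_{c>0,\ 4q^2p\mid c}K_q(n;c)I(n/c)\Big).
\]
The expression in parentheses is nonnegative.
\end{lemma}
\begin{proof}
Fix a smooth $\phi\geq0$ supported in $[1,2]$ with $\int\phi(y)^2y^{-2}dy=1$. Let $\mathcal P$ be the Poincar\'e series of $\phi(ny)e(nx)$ on $\Gamma_q\cap\Gamma_0(p)$, formed with the unitary automorphy factor of $y^{k/2}g$. Unfolding gives $|\langle y^{k/2}g,\mathcal P\rangle|\asymp n^{1-k/2}|a_g(n)|$, and the subgroup has index at most $p+1$ in $\Gamma_q$. Unfolding again, and pairing $\gamma$ with $\gamma^{-1}$, shows that $\|\mathcal P\|^2$ is the expression in parentheses, with
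\[
I(\xi)=2\int_0^\pi\!\int_\R\phi(\xi e^\tau\sin\alpha)\phi(\xi e^{-\tau}\sin\alpha)\,e(-2\xi\cos\alpha\cosh\tau)\,e^{-ik\alpha}\,d\tau\frac{d\alpha}{\sin^2\alpha}.
\]
Here we substituted $cz+d=e^{\tau+i\alpha}$. On the support, $\tau\ll1$ and $1\leq\xi\sin\alpha\leq2$, so the outer measure is $O(\xi)$. For $\xi\geq4$, the second derivative test bounds the inner integral and its $\xi$-derivative by $O(\xi^{-1/2})$. The lemma follows from Cauchy's inequality.
\end{proof}

\subsection{Large square factors}
We use the Shimura correspondence as Duke and Schulze-Pillot did in \cite{DSP}.

\begin{proof}[Proof of Proposition \ref{prop:cusp} (2)]
Let $q=Wd$. Decompose $S_k^\perp(\Gamma_q)$ orthogonally by characters and then into joint eigenspaces $V$ of the $T(p^2)$ with $p\nmid2q$. The maps of Lemma \ref{lem:shimura} are jointly injective, and they send $V$ into the span of the dilates of a single newform of weight $2k-1$.

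For $p\mid2W$, the operator $T=T(p^2)$ replaces $a_g(n)$ by $a_g(p^2n)$. It preserves $V$, and $\|T\|\leq p^k$ by the triangle inequality. Let $e=\ord_p(4W^2)$. By newform theory and Deligne's bound, $T^e(T-\alpha)(T-\alpha')=0$ on $V$ for some $|\alpha|,|\alpha'|\leq p^{k-1}$. Reducing $T^j$ modulo this relation gives $\|T^j\|\leq2jp^{e+1}p^{j(k-1)}$ on $V$ for $j\geq1$.

Since $(d,h)=1$, we can write $u=u_0u_1$ with $u_0\mid(2W)^\infty$ and $(u_1,2q)=1$. By Lemma \ref{lem:shimura}, M\"obius inversion and Deligne's bound, all $g\in V$ satisfy $a_g(tu_1^2)=c_Va_g(t)$ with $c_V\ll u_1^{k-1+\eps}$. Hence $a_{g_d}(h)=a_{g'}(t)$ for a form $g'\in S_k(\Gamma_q)$ with $\|g'\|\ll W^3u^{k-1+\eps}d^{1/2}$. Lemma \ref{lem:poincare}, with $p=1$ and $|K_q(t;c)|\leq c/q$, gives $|a_{g'}(t)|^2\ll t^{k-1}\|g'\|^2(1+t/q^3)$. So
\[
h^{-l/2}|a_{g_d}(h)|\ll W^3h^{1/4+\eps}(d^{1/2}+t^{1/2}/d),
\]
and we sum over $d$.
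\end{proof}

\subsection{A sum of Kloosterman fractions}
The point of the next lemma is that the two factors of the numerator are placed on opposite sides of Cauchy's inequality.

\begin{lemma}\label{lem:fractions}
Fix a smooth function $w$ with compact support in $(0,\infty)$. Let $R,S$ be coprime positive integers with $N:=RS>1$, and let $A,B\geq\frac12$ and $Y\geq1$, all of size $h^{O(1)}$. Let $n=n_1n_2\neq0$, where $(n_2,n_1N)=1$, $1\leq n_2\leq N$ and $|n|\leq YABN$. Then
\[
\Sigma:=\sum_{(aS,bR)=1}w\Big(\frac aA\Big)w\Big(\frac bB\Big)e\Big(\frac{n\,\overline{bR}}{aS}\Big)
\]
satisfies
\[
\Sigma\ll h^\eps\bigg\{(YABN)^{1/2}\Big(1+\frac{AB\,(n_1,N)}{Nn_2}\Big)^{1/4}+\frac{A\,(n,R)}R+\frac{B\,(n,S)}S\bigg\}.
\]
\end{lemma}
\begin{proof}
If $B>h^\eps AS$, apply Poisson summation in $b$. Only the zero frequency matters. It gives a Ramanujan sum of size at most $(n,aS)$, so $\Sigma\ll h^\eps B(n,S)/S$. If $A>h^\eps YBR$, write the exponential as $e(-n\overline{aS}/(bR))\,e(n/(abN))$ and argue in the same way with $a$. We may therefore assume that
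\begin{equation}\label{eq:balanced}
B\leq h^\eps AS,\qquad A\leq h^\eps YBR.
\end{equation}

\emph{Step 1: $\Sigma$ as a Fourier coefficient.} Put $G:=\SL_2(\R)$, $\Gamma:=\Gamma_0(N)$, $\mathsf n(x):=\mat1x01$, $\Gamma_\infty:=\mathsf n(\Z)$ and $\Xi:=ABN/n_2$. Then $|n_1|\leq Y\Xi$. Let $\mathcal M$ be the set of integral matrices of determinant $n_2$ whose bottom row has the form $(aS,bR)$. It is stable under left multiplication by $\Gamma$. Fix a smooth nonzero $\phi_0\geq0$ supported in $[-\frac1{10},\frac1{10}]$. For real matrices of determinant $n_2$ and for $g\in G$, put
\[
\phi\mat\alpha\beta\gamma\delta:=w\Big(\frac\gamma{AS}\Big)w\Big(\frac\delta{BR}\Big)\phi_0\Big(\frac{Y\Xi\alpha}\gamma\Big),\qquad F(g):=\sum_{Z\in\mathcal M}\phi(g^{-1}Z),
\]
and $\mathcal F(g):=\int_0^1F(\mathsf n(x)g)e(n_1x)dx$. Unfolding gives
\[
\mathcal F(1)=\int_\R\phi_0(-Y\Xi x)e(n_1x)dx\ \sum_{a,b}w\Big(\frac aA\Big)w\Big(\frac bB\Big)\sum_{\substack{\alpha\bmod aS\\\alpha bR\equiv n_2}}e\Big(\frac{n_1\alpha}{aS}\Big).
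\]
The inner sum vanishes unless $(aS,bR)$ divides both $n_1$ and $n_2$, that is, unless $(aS,bR)=1$. Hence $|\Sigma|\ll Y\Xi|\mathcal F(1)|$. On the support of $\phi$ we have
\begin{equation}\label{eq:support}
\alpha\ll\frac{AS}{Y\Xi},\qquad\beta\ll\frac{BR}\Xi,\qquad\gamma\asymp AS,\qquad\delta\asymp BR.
\end{equation}

\emph{Step 2: thickening the horocycle.} Let $E_1:=\mat100{-1}$ and $E_2:=\mat00\Xi0$ act as left-invariant vector fields, and let $\mathcal D$ run over the monomials of degree at most $2$ in them. By \eqref{eq:support}, $\mathcal DF$ has the same form as $F$, with $\phi$ replaced by a bounded function on the support of $\phi$. Let $\mathcal B$ be the set of matrices $\mathsf n(x)\exp(\tau E_1)\exp(\xi E_2)$ with $x\in\R$ and $0\leq\tau,\xi\leq1$. Their bottom rows are $e^{-\tau}(\Xi\xi,1)$, and Haar measure on $\mathcal B$ is $\asymp\Xi\,dx\,d\tau\,d\xi$. Sobolev's inequality on the unit square gives
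\[
|\mathcal F(1)|\ll\Xi^{-1}\sum_{\mathcal D}\int_{\Gamma_\infty\backslash\mathcal B}|\mathcal{DF}|.
\]
Each integral equals $\langle\mathcal DF,\mathcal Q\rangle_{\Gamma\backslash G}$, where $\mathcal Q$ is the Poincar\'e series of a function $\varphi$ with $|\varphi|\leq\bm1_{\mathcal B}$ and $\varphi(\mathsf n(x)g)=e(-n_1x)\varphi(g)$. By the Bruhat decomposition,
\[
\|\mathcal Q\|^2\ll\Xi+\sum_{c\neq0,\ N\mid c}|\mathrm{Kl}(n_1,n_1;|c|)|\operatorname{vol}\big\{g\in\mathcal B:\mat0{-1/c}c0g\in\mathcal B\big\},
\]
with the classical (unnormalized) Kloosterman sum. The last condition says that $c$ times the top row of $g$ is one of the rows above. This forces $|c|\leq\Xi$ and $x\ll1/|c|$, so the volume is $O(\Xi/|c|)$. Weil's bound now gives
\begin{equation}\label{eq:step2}
|\Sigma|\ll h^\eps Y\Xi^{1/2}\big(1+\Xi\,(n_1,N)/N^2\big)^{1/4}\max_{\mathcal D}\|\mathcal DF\|.
\end{equation}

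\emph{Step 3: the norm of $\mathcal DF$.} Haar measure is $d(\alpha/\gamma)\,d\gamma\,d\delta$, so the support of $\phi$, rescaled to determinant $1$, has measure $O(1/Y)$. Unfolding gives $\|\mathcal DF\|^2\ll\mathcal N/Y$. Here $\mathcal N$ counts the pairs $Z_1\in\Gamma\backslash\mathcal M$, $Z_2\in\mathcal M$ such that $g^{-1}Z_1$ and $g^{-1}Z_2$ both satisfy \eqref{eq:support} for some $g$. For such a pair,
\[
T:=n_2Z_1^{-1}Z_2=\begin{pmatrix}y_1&Ry_2\\Sy_3&y_4\end{pmatrix},\qquad y_1y_4-Ny_2y_3=n_2^2,\qquad y_2\ll\frac{n_2B}{AS},\quad y_3\ll\frac{n_2A}{YBR},
\]
with integers $y_i$. The gcd $f$ of the entries of $T$ divides $n_2$, and so it divides every $y_i$. Since $y_1y_4\equiv n_2^2\not\equiv0\pmod N$, the pair $(y_2,y_3)$ determines $T$ up to $O(h^\eps)$ choices. By \eqref{eq:balanced}, the number of $T$ with a given $f$ is
\[
\ll h^\eps\big(n_2/f+n_2^2/(f^2N)\big)\ll h^\eps n_2/f.
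\]
Since $(n_2,N)=1$, the class of $Z_1$ is determined by its row lattice, which has index $n_2$ in $\Z^2$. The matrix $T$ has elementary divisors $f$ and $n_2^2/f$. So the condition $Z_1T\equiv0\pmod{n_2}$ places the row lattice inside a given lattice of index $n_2/f$, which leaves $O(f^{1+\eps})$ choices. Hence $\mathcal N\ll h^\eps n_2$, and \eqref{eq:step2} gives the lemma.
\end{proof}

\subsection{Sums of Sali\'e sums}
\begin{proof}[Proof of Proposition \ref{prop:cusp} (1)]
We may restrict to a dyadic range $d\sim D$ with $\frac12\leq D\leq P/4$. Let $p$ run over the primes $p\sim P$ with $p\nmid2Wh$; there are $\gg P/\log P$ of them. Put $J:=PD$ and $Q:=PD^2$. We will show that
\begin{equation}\label{eq:goal}
\sum_{d}\sum_p\sum_{4W^2d^2p\mid c}K_{Wd}(h;c)I(h/c)\ll h^{3/2+\eps}J^{1/2}/Q.
\end{equation}
The diagonal contribution $hJ$ is smaller than this. Lemma \ref{lem:poincare}, summed over $d$ and $p$, then gives $\sum_d|a_{g_d}(h)|^2\ll h^{l+1+\eps}J^{-1/2}$, and the claim follows from Cauchy's inequality.

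\emph{Step 1: evaluation.} Write $c=c_0c_1$ with $c_0\mid(2Wh)^\infty$ and $(c_1,2Wh)=1$. Then $4W^2\mid c_0$ and $pd^2\mid c_1$. Quadratic reciprocity, the Chinese remainder theorem and Sali\'e's formula give
\[
K_{Wd}(h;c)=K_W(h\bar c_1;c_0)\,\epsilon_{c_1}\sqrt{c_1}\leg{hc_0}{c_1}\sum_{\substack{y^2\equiv1\,(c_1)\\y\equiv1\,(d)}}e\Big(\frac{2h\bar c_0y}{c_1}\Big),
\]
where $\epsilon_{c_1}$ is $1$ or $i$ according as $c_1\equiv1$ or $3\pmod4$. To see the condition $y\equiv1\pmod d$, let $\ell\mid d$ and $\ell^j\parallel c_1$, so that $j\geq2$. For $x\equiv1\pmod\ell$ we have $x+\bar x=2+(x^{1/2}-x^{-1/2})^2$. The local sum is therefore a complete Gauss sum times the term $y=1$.

The roots $y$ correspond to coprime factorizations $c_1=a'b'$ with $d^2\mid b'$, through $y\equiv-1\pmod{a'}$ and $y\equiv1\pmod{b'}$. Reciprocity gives
\begin{equation}\label{eq:recip}
e\Big(\frac{2h\bar c_0y}{c_1}\Big)=e\Big(\frac{2h}c-\frac{2h\bar c_1}{c_0}-\frac{4h\overline{c_0b'}}{a'}\Big)=e\Big(-\frac{2h}c+\frac{2h\bar c_1}{c_0}+\frac{4h\overline{c_0a'}}{b'}\Big).
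\end{equation}
As a function of $c_1$, the product $K_W(h\bar c_1;c_0)e(\mp2h\bar c_1/c_0)$ has period $c_0/(h,c_0)$. It is $\ll c_0^{1/2+\eps}(h,c_0)^{1/2}$ by the Weil--Sali\'e bound, once the condition $x\equiv1\pmod{4W}$ is detected by additive characters. By Parseval's identity, it is a combination of Dirichlet characters modulo $c_0$ whose coefficients have total absolute value $\ll c_0^{1+\eps}$.

Write $a'=as$ and $b'=br$, where $(r,s)=(pd^2,1)$ or $(d^2,p)$; we treat these two types separately. Fix $c_0$, for which there are $O(h^\eps)$ choices. Restrict to $a\sim A$ and $b\sim B$, and smoothly to $c\asymp h/Y$ with $Y\geq1$, so that
\[
c_0YAB\asymp h/Q.
\]
With the first formula in \eqref{eq:recip}, it suffices to bound $c_0^{1/2}|\mathcal T|$ by the right side of \eqref{eq:goal}, where
\[
\mathcal T:=\sum_{(r,s)}\ \sum_{\substack{a\sim A,\ b\sim B\\(as,c_0br)=1}}\psi(abrs)\,e\Big(-\frac{4h\,\overline{c_0br}}{as}\Big)\Phi(c_0abrs).
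\]
Here $\psi$ is the product of $\leg h\cdot$ and a character modulo $c_0$. The function $\Phi$ is supported on $x\asymp h/Y$, with $\Phi(x)\ll h^{1/2}$ and $x\Phi'(x)\ll h^{1/2}Y$.

\emph{Step 2: the extreme ranges.} Trivially $c_0^{1/2}\mathcal T\ll h^{3/2}J/(c_0^{1/2}YQ)$. So we may assume that $Z:=J/(c_0Y)\geq1$. Then $c_0\leq h^{1/7}<t$, and hence $\psi$ is a nonprincipal character modulo $hc_0$.

Suppose that $As\ll Z$. We complete the sum over $b$. The complete sums are products of a Gauss sum modulo $hc_0$ and a Kloosterman sum modulo $as$, and they vanish at frequency zero. So, without the weight $\Phi$, the sum over $b$ in any interval is $\ll(hc_0Z)^{1/2+\eps}$. Partial summation gives
\[
c_0^{1/2}\mathcal T\ll c_0^{1/2}\cdot JZ\cdot h^{1/2}Y(hc_0Z)^{1/2+\eps}\ll h^{1+\eps}J^{5/2}.
\]
This suffices, because $J^2Q=P^3D^4\leq h^{1/2}$. If $Br\ll Z$, we start instead from the second formula in \eqref{eq:recip} and sum over $a$. We may thus assume that $As\geq Z$ and $Br\geq Z$.

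\emph{Step 3: the main range.} By Plancherel's theorem, $\Phi(x)=\int\widetilde\Phi(\tau)x^{i\tau}d\tau$ with $\int|\widetilde\Phi|\ll(hY)^{1/2}$. We separate the variables and apply Cauchy's inequality in $(a,b)$, with a smooth majorant $w$ of $\bm1_{[1,2]}$. This gives
\begin{equation}\label{eq:cauchy}
c_0|\mathcal T|^2\ll c_0hY\cdot AB\sum_{q_1,q_2}|\Sigma(q_1,q_2)|\ll\frac{h^2}Q\sum_{q_1,q_2}|\Sigma(q_1,q_2)|.
\end{equation}
Here $q_i=r_is_i=p_id_i^2$, and $\Sigma(q_1,q_2)$ is the sum of Lemma \ref{lem:fractions} with
\[
R=c_0[r_1,r_2],\qquad S=[s_1,s_2],\qquad n=4h\Delta,\qquad\Delta:=\frac{q_1-q_2}g,\qquad g:=(q_1,q_2).
\]
It remains to show that the sum over $q_1,q_2$ is $\ll h^{1+\eps}J/Q$. The terms $q_1=q_2$ contribute $O(JAB)$, which is acceptable.

Let $q_1\neq q_2$, and put $\delta:=(d_1,d_2)$ and $g^*:=(\Delta,[q_1,q_2])=(\Delta,g)$. Since $p_i>d_1+d_2$, we have $g^*\mid\delta^2$. Therefore $(n,S)=1$ and $(n,N)\leq c_0g^*$. Let $n_2$ be the largest divisor of $\Delta$ coprime to $2hN$, and let $n_1=n/n_2$. We have $N\asymp c_0Q^2/g$ and $|n|\ll hQ/g\asymp YABN$. So Lemma \ref{lem:fractions} applies with a constant multiple of $Y$. Since $[r_1,r_2]\geq r_1d_2^2/\delta^2$ and $AB/Z\asymp h/(QJ)$, it gives
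\begin{equation}\label{eq:pair}
\Sigma(q_1,q_2)\ll h^\eps\bigg\{(hQ)^{1/2}+\frac{h^{3/4}}{Q^{1/2}}\Big(\frac Q{n_2}\Big)^{1/4}+\frac h{QJ}\Big(1+\frac{g^*\delta^2}{D^2}\Big)\bigg\}.
\end{equation}

We claim that $(Q/n_2)^{1/4}$ and $g^*\delta^2/D^2$ both have sum $O(h^\eps J^2)$ over $q_1\neq q_2$. There are $O(J^2/P)$ pairs with $p_1=p_2$. For these we use $Q^{1/4}\leq P$ and $g^*\delta^2\leq|d_1^2-d_2^2|$. For the other pairs, fix $p_1$ and $d_i=\delta d_i'$, so that $\Delta=p_1d_1'^2-p_2d_2'^2$ is coprime to $d_2'$. A divisor $f$ of $\delta^2$ divides $\Delta$ for at most $1+P/f$ values of $p_2$. Also $\Delta/n_2$ divides a power of $2hc_0\delta$, so it takes $O(h^\eps)$ values. For each of these values, the integers $n_2$ are distinct and lie in one class modulo $d_2'^2$. Hence
\[
\sum_{p_2\neq p_1}g^*\ll h^\eps(P+\delta^2),\qquad\sum_{p_2\neq p_1}(Q/n_2)^{1/4}\ll h^\eps(Q^{1/4}+P\delta^{1/2}).
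\]
The claim follows, since $D\leq P$ and each $\delta$ occurs for $O(D^2/\delta^2)$ pairs $(d_1,d_2)$.

Finally, the terms $(hQ)^{1/2}$ and $h^{3/4}Q^{-1/2}$ in \eqref{eq:pair} are at most $h/(QJ)$, because
\[
Q^3J^2=P^5D^8\leq h\qquad\text{and}\qquad Q^2J^4=P^6D^8\leq h.
\]
This proves \eqref{eq:goal}. The last inequality is the source of the exponent $1/14$.
\end{proof}

\section{Main term and error term for the sieve}\label{sec:level}
Fix $0<\eps_0\leq10^{-5}$, let $\eta:=\eps_0/1000$, and put
\[
D:=\begin{cases}h^{1/14-\eps_0}&\text{if }t>h^{1/4},\\h^{1/6-\eps_0}&\text{if }t\leq h^{1/4}.\end{cases}
\]
Take $W_0$ and $f_0$ from Lemma \ref{lem:f0}, and fix a polynomial $\Psi$ with mean value $1$ on the unit sphere. Let $\bm d=(d_1,d_2,d_3)$ run over triples of squarefree integers coprime to $W_0$. Write $[d_1,d_2,d_3]=d_0d$ with $d_0\mid\hh$ and $(d,\hh)=1$. Let $f_{\bm d}$ be the indicator function of the three congruences $v_i\equiv\nu\pmod{d_i}$, and define $r(\bm d)$ by
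\[
\sum_{v\in\mathcal E}\Psi(v/\sqrt h)f_0(v)f_{\bm d}(v)=|\mathcal E|\,\m(f_0)\m(f_{\bm d})+r(\bm d).
\]

\begin{theorem}\label{thm:level}
We have $\sum_{\bm d:\ d\leq D}|r(\bm d)|\ll h^{1/2-\eta/4}$.
\end{theorem}
\begin{proof}
The $O(h^\eps)$ vectors of norm $h$ with some $v_i=\nu$ contribute $O(Dh^\eps)$ to any count summed over $\bm d$. Every other vector of norm $h$ has $f_{\bm d}(v)=1$ for only $O(h^\eps)$ triples $\bm d$.

If $d_0>h^\eta$ and $f_{\bm d}(v)=1$, then some $v_i-\nu$ is divisible by a divisor of $\hh$ greater than $h^{\eta/3}$. Also $\m(f_{\bm d})\ll h^\eps/(d_0d)$ by Lemma \ref{lem:beta}. By \eqref{eq:trivial}, these $\bm d$ contribute $O(h^{1/2-\eta/3+\eps})$. So let $d_0\leq h^\eta$.

On the unit sphere, $\Psi$ is the sum of $H=1$ and finitely many harmonic polynomials $H$ of degrees $l\geq1$. By \eqref{eq:sharp} and M\"obius inversion,
\[
r(\bm d)=\sum_Hh^{-l/2}\sum_{b\mid u,\ b\text{ odd}}\mu(b)\,a_{g_{f,H}}(h),\qquad f(v):=f_0(v)f_{\bm d}(v)\bm1_{b\mid v}\bm1_{|v|^2\equiv h\,(d)}.
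\]
There are $O(h^{1/2+\eps}/b)$ vectors of norm $h$ divisible by $b$, and $f^\sharp\ll h^\eps d^{-1}\bm1_{b\mid v}$. Hence the terms with $b>h^\eta$ contribute $O(h^{1/2-\eta+\eps})$ in total.

Now fix $d_0$ and $b$, in one of $O(h^\eps)$ ways, and let $W:=W_0d_0b\leq h^{7\eta}$. Each $d$ arises from $O(h^\eps)$ triples, and Lemma \ref{lem:norm} applies to $f$. If $t>h^{1/4}$, then Proposition \ref{prop:cusp} (1) bounds the total by $W^{7/2}h^{1/2-\eps_0/4+\eps}$.

If $t\leq h^{1/4}$, then Lemma \ref{lem:f0} (2) shows that $f$ is balanced or $t\nmid Wd$. By Proposition \ref{prop:unary}, we may replace $g_{f,H}$ by its projection to $S_k^\perp$. Proposition \ref{prop:cusp} (2) then gives the bound $W^{13/2}h^\eps(h^{1/2-3\eps_0/2}+h^{3/8})$. Both bounds suffice.
\end{proof}

\section{The weighted sieve and the proof of Theorem \ref{thm:main}}\label{sec:sieve}
Assume now that $\Psi\geq0$ on the unit sphere. Let $\mathfrak p$ be the product of the primes that divide $\hh$ but not $W_0$. Give $v\in\mathcal E$ the weight $a_v:=\Psi(v/\sqrt h)f_0(v)$ if $\prod_i(v_i-\nu)$ is coprime to $\mathfrak p$, and the weight $a_v:=0$ otherwise. By Lemma \ref{lem:beta},
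\[
X:=|\mathcal E|\,\m(f_0)\prod_{p\mid\mathfrak p}(1-\beta(p))\gg h^{1/2-\eps}.
\]
From now on, all primes and sieve moduli are coprime to $W_0\hh$. Inclusion--exclusion over the divisors of $\mathfrak p$, together with Theorem \ref{thm:level}, gives
\begin{equation}\label{eq:level}
\sum_{[d_1,d_2,d_3]\leq D}\Big|\sum_va_vf_{\bm d}(v)-X\m(f_{\bm d})\Big|\ll h^{1/2-\eta/4}.
\end{equation}
Put $z:=D^{1/24}$ and $V:=\prod_{p<z}(1-\beta(p))$. Call $v$ \emph{sifted} if no $p<z$ divides $x_1x_2x_3$, and write
\[
\langle F\rangle:=\frac1{XV}\sum_{v\text{ sifted}}a_vF(v).
\]

Let $j$ be the continuous function defined by
\begin{equation}\label{eq:j}
j(s)=e^{-3\gamma}s^3/6\quad(0\leq s\leq1),\qquad sj'(s)=3\big(j(s)-j(s-1)\big)\quad(s>1),
\end{equation}
where $\gamma$ is Euler's constant. It is the distribution function whose density is $e^{-3\gamma}$ times the threefold convolution of Dickman's function.

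By Lemma \ref{lem:beta}, our sieve has dimension $3$. More precisely, it satisfies the conditions $(\Omega_1)$ and $(\Omega_2(3,L))$ of \cite{HR} with $L\ll\log\log h$. We use two results from \cite[Chapters 6 and 7]{HR}, where $j(s)$ is written $\sigma_3(2s)$. The first is Selberg's sieve. For $1\leq s\leq12$ there are real weights $\lambda_d$, supported on the squarefree $d<z^s$ composed of primes $p<z$, such that
\[
\lambda_1=1,\qquad|\lambda_d|\leq1,\qquad\sum_{d,d'}\lambda_d\lambda_{d'}\prod_{p\mid dd'}\beta(p)=V\Big(\frac1{j(s)}+o(1)\Big)
\]
uniformly in $s$. We put $\Lambda_s(v):=\sum_{d\mid x_1x_2x_3}\lambda_d$, which equals $1$ for sifted $v$. The second result is the Ankeny--Onishi lower bound, which at level $z^{24}$ reads
\[
\langle1\rangle\geq1-\frac3{24^3}\int_{24}^\infty s^2\Big(\frac1{j((s-1)/2)}-1\Big)ds-o(1).
\]
Since $\int e^{2s}dj(s)=\exp\big(3\int_0^2(e^y-1)y^{-1}dy\big)<e^{11.1}$, we have $1-j(s)\leq e^{11.1-2s}$. So, for large $h$,
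\begin{equation}\label{eq:mass}
0.9999\leq\langle1\rangle\leq2.
\end{equation}

Put $y_p:=12\log p/\log D$, so that $p=z^{2y_p}$. For a bounded, piecewise continuous function $w\geq0$ supported in $[\frac12,11]$, let $\omega_i(w):=\sum_{p\mid x_i}w(y_p)$.

\begin{lemma}\label{lem:moments}
We have
\[
\langle\omega_i(w)\rangle\leq\int\frac{w(y)}{j(12-y)}\frac{dy}y+o(1).
\]
If $w$ is supported in $[\frac12,\frac{11}2]$ and $i\neq i'$, then
\[
\big\langle(\omega_i(w)-\omega_{i'}(w))^2\big\rangle\leq2\int\frac{w(y)^2}{j(12-2y)}\frac{dy}y+o(1).
\]
\end{lemma}
\begin{proof}
On sifted vectors, the two quantities agree with the nonnegative functions
\[
\sum_pw(y_p)\bm1_{p\mid x_i}\Lambda_{12-y_p}^2\qquad\text{and}\qquad\Big(\sum_pw(y_p)(\bm1_{p\mid x_i}-\bm1_{p\mid x_{i'}})\Lambda_{12-2y_p}\Big)^2.
\]
Each of these is a combination of the $f_{\bm d}$ with $[d_1,d_2,d_3]\leq D$, with coefficients $O(h^\eps)$. We sum over all $v$ and use \eqref{eq:level}. In the second function, the terms with two distinct primes have main term zero, because $\bm1_{p\mid x_i}-\bm1_{p\mid x_{i'}}$ has $\m_p$-mean zero. The square of this difference has mean at most $2\beta_1(p)$. Lemma \ref{lem:beta} and Mertens' theorem complete the proof.
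\end{proof}

\begin{lemma}\label{lem:numerics}
We have
\begin{align*}
I_1&:=\int_{1/2}^5\frac{11-y}{j(12-y)}\frac{dy}y<20.86,&I_2&:=\int_5^{11}\frac{11-y}{j(12-y)}\frac{dy}y<3.58,\\
I_3&:=\int_{1/2}^5\frac{(11-y)^2}{j(12-2y)}\frac{dy}y<205,&I_4&:=\int_5^{11/2}j(12-2y)\frac{dy}y>0.0096.
\end{align*}
\end{lemma}
\begin{proof}
Integrating \eqref{eq:j} numerically, in the form $(s^{-3}j(s))'=-3s^{-4}j(s-1)$, gives $j(2)=0.2172\ldots$ and the following upper bounds.
\[
\begin{array}{c|cccccccc}
s&1&1.25&1.5&1.75&2&2.25&2.5&3\\\hline
1/j(s)\leq&33.91&17.39&10.18&6.59&4.61&3.43&2.69&1.865\\[6pt]
s&3.5&4&4.5&5&5.5&6&7&8\\\hline
1/j(s)\leq&1.462&1.249&1.133&1.069&1.035&1.017&1.004&1.001
\end{array}
\]
The density $j'$ is log-concave \cite{He}, so $j$ is log-concave and $1/j$ is convex. Thus $1/j$ is at most the piecewise linear interpolant of the table, continued by the constant $1.001$. Integrating against this majorant gives $I_1<20.852$, $I_2<3.576$ and $I_3<204.1$. Finally, \eqref{eq:j} gives $4\int_1^2j=2j(2)-\int_0^1j>0.426$, and $I_4\geq\frac1{11}\int_1^2j$.
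\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w_0(y):=11-y$ on $[\frac12,11]$, and abbreviate $\omega_i:=\omega_i(w_0)$. Let $w_1$ equal $w_0$ on $[\frac12,5]$, equal $25j(12-2y)$ on $(5,\frac{11}2]$, and vanish elsewhere. Then $0\leq w_1\leq w_0$, because $25j(2)<\frac{11}2$.

If the largest of three real numbers exceeds their mean by $\delta$, then the sum of their three squared differences is at least $\frac92\delta^2$. Since $\delta\leq\frac{25}3+\frac3{100}\delta^2$, it follows that
\[
\max_i\omega_i\leq\frac{25}3+\sum_i\omega_i(w_0-w_1)+\frac13\sum_i\omega_i(w_1)+\frac1{150}\sum_{i<i'}\big(\omega_i(w_1)-\omega_{i'}(w_1)\big)^2.
\]
Lemmas \ref{lem:moments} and \ref{lem:numerics}, together with $j\leq1$, give for large $h$
\begin{align*}
\Big\langle\max_i\omega_i-\frac{25}3\Big\rangle&\leq\int_{1/2}^{11}\frac{3w_0(y)-2w_1(y)}{j(12-y)}\frac{dy}y+\frac1{25}\int_{1/2}^{11/2}\frac{w_1(y)^2}{j(12-2y)}\frac{dy}y+o(1)\\
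&\leq I_1+3I_2+\frac{I_3}{25}-25I_4+o(1)<39.56.
\end{align*}
Similarly $\langle\omega_1+\omega_2+\omega_3\rangle\leq3(I_1+I_2)+o(1)<73.32$. By \eqref{eq:mass},
\begin{equation}\label{eq:positive}
\big\langle47.95-\max_i\omega_i\big\rangle>0.05,\qquad\langle74-\omega_1-\omega_2-\omega_3\rangle>0.05.
\end{equation}

We now take $\Psi(\xi)$ proportional to a fixed high power of $2+\xi_1+\xi_2+\xi_3$, so that $\Psi\leq10^{-4}$ on the part of the unit sphere where $\min_i\xi_i\leq\frac12$. By \eqref{eq:mass}, applied with the constant polynomial $1$, the vectors with $\min_iv_i\leq\frac12\sqrt h$ contribute at most $0.015$ to either expression in \eqref{eq:positive}. For all other vectors, every $x_i$ is positive. By \eqref{eq:trivial}, only $O(h^{1/2+\eps}/z)$ of them have $p^2\mid x_i$ for some $i$ and some $p\geq z$, which is negligible.

For a remaining sifted vector with $a_v>0$, let $\Omega_i$ be the number of prime factors of $x_i$ that do not divide $W_0$. These factors are distinct, prime to $\hh$, and at least $z$. Therefore
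\[
11\,\Omega_i\leq\omega_i+\frac{12\log x_i}{\log D}\leq\omega_i+\begin{cases}84.02&\text{if }t>h^{1/4},\\36.02&\text{if }t\leq h^{1/4}.\end{cases}
\]
By \eqref{eq:positive}, there are $\gg XV\gg h^{1/2-\eps}$ such vectors with $\max_i\omega_i<47.95$. They satisfy $\Omega_i\leq11$ for all $i$ in the first case, and $\Omega_i\leq7$ in the second. There are also $\gg XV$ such vectors with $\omega_1+\omega_2+\omega_3<74$. These satisfy $\Omega_1+\Omega_2+\Omega_3\leq29$ in the first case, and $\Omega_1+\Omega_2+\Omega_3\leq16$ in the second. By Lemma \ref{lem:f0} (1), we have $\Omega(x_i)\leq\Omega_i+\kappa$ in the first case and $\Omega(x_i)\leq\Omega_i+\kappa+3$ in the second. Both parts of the theorem follow.
\end{proof}

\end{document}
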